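\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\newcommand{\Z}{\mathbb{Z}}

\title{Cores of Circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larose, Laviolette and Tardif asked whether the core of a normal Cayley graph
is again a normal Cayley graph. We study this question for abelian groups, and
in particular for circulants. We prove that if a circulant on $N$ vertices has
a core on $n$ vertices and $\gcd(n,N/n)$ is a prime power or $1$, then the core
is a circulant. This covers every circulant whose order has at most one
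repeated prime factor, and every core of prime power order, however large the
circulant. The main tool is a version of Schur's multiplier theorem that holds
in the core of any abelian Cayley graph, even though no regular group of
automorphisms of the core is known in advance. The method also shows that a
cubelike graph with a non-cubelike core must have at least $512$ vertices,
improving the bound of $128$ due to Man\v{c}inska, Pivotto, Roberson and Royle.
We do not settle the question for all circulants.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} between graphs is a map on vertices that sends edges to
edges, and two graphs are \emph{homomorphically equivalent} if each has a
homomorphism to the other. Every finite graph is equivalent to a smallest graph,
unique up to isomorphism, called its \emph{core}. Some symmetry survives the
passage to the core. For example, the core of a vertex-transitive graph is
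vertex transitive, and its order divides the order of the graph \cite{HT}. A
regular group of automorphisms need not survive, since every vertex-transitive
core is the core of some Cayley graph.

One may hope for more from \emph{normal} Cayley graphs, whose connection sets
are closed under conjugation. In their work on hom-idempotent graphs, Larose,
Laviolette and Tardif \cite{LLT} asked the following.

\begin{qn}\label{qn:LLT}
Must the core of a normal Cayley graph be a normal Cayley graph?
\end{qn}

All Cayley graphs of abelian groups are normal, and two families stand out. The
first consists of the \emph{cubelike} graphs, the Cayley graphs of elementary
abelian $2$-groups. Ne\v{s}et\v{r}il and \v{S}\'amal \cite{NS} asked whether
their cores are cubelike. Man\v{c}inska, Pivotto, Roberson and Royle \cite{MPRR}
found many properties that such a core and its orbital graphs must have, and
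with the help of a computer they showed that it is cubelike if it has at most
$32$ vertices.

The second family consists of the \emph{circulants}, the Cayley graphs of cyclic
groups. Here we obtain positive answers with no bound on the size of the core.

\begin{theorem}\label{thm:main}
Let $Z$ be a Cayley graph for a finite abelian group $\Gamma$, let $X$ be its
core, and let $n=|V(X)|$. Suppose that one of the following holds:
\begin{enumerate}
\item $\gcd(n,|\Gamma|/n)=1$;
\item $\gcd(n,|\Gamma|/n)$ is a power of a prime $p$, and the Sylow
$p$-subgroup of $\Gamma$ is cyclic.
\end{enumerate}
Then $\aut(X)$ has a regular subgroup isomorphic to the subgroup of order $n$
in $\Gamma$. In particular, $X$ and all of its orbital graphs are Cayley graphs
for this group.
\end{theorem}

Under either hypothesis $\Gamma$ has exactly one subgroup of order $n$. Since
the square of $\gcd(n,|\Gamma|/n)$ divides $|\Gamma|$, the theorem has the
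following consequence.

\begin{corollary}\label{cor:circ}
The core of a circulant on $N$ vertices is a circulant in each of these cases:
\begin{enumerate}
\item at most one prime $p$ satisfies $p^2\mid N$;
\item the order of the core is a prime power;
\item the order of the core is $N$ divided by a prime power.
\end{enumerate}
\end{corollary}

The first case includes all prime powers and all squarefree numbers. The orders
it covers have natural density
$\frac{6}{\pi^2}\bigl(1+\sum_p \frac{1}{p^2-1}\bigr)\approx 0.943$. The second
case places no condition on $N$. It says that a core of prime power order is
the core of \emph{some} circulant if and only if it is a circulant itself.

The authors of \cite{MPRR} point out two tempting ways to show that a core is a
Cayley graph: find a copy of it on a subgroup, or find a homomorphism onto it
whose fibres are the cosets of a subgroup. They show that each can fail for
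cubelike graphs. Both can fail for circulants as well, already on $16$ vertices
(Section~\ref{subsec:example}). Our proof instead writes the vertices of the
core in base $p$ and deletes certain digits. This operation is not a group
homomorphism, but we show that the orbital of a pair of vertices depends only on
the difference of the two resulting numbers.

The proof borrows from two classical subjects. The argument modulo a prime in
Section~\ref{sec:mult} adapts Schur's proof of his multiplier theorem
\cite[Chapter IV]{W} and the proof of Tijdeman's dilation theorem for tilings
\cite{T}. The description of tilings of $\Z_{p^a}$ by digits goes back to Newman
\cite{N}; see also Coven and Meyerowitz \cite{CM}. To our knowledge, the
extension of the multiplier theorem to cores and the invariance lemmas of
Section~\ref{subsec:invariance} are new.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. For an abelian group $\Gamma$ and a set
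$S=-S\subseteq\Gamma\setminus\{0\}$, the Cayley graph $\cay(\Gamma,S)$ has
vertex set $\Gamma$, with $x$ adjacent to $y$ when $y-x\in S$.

\paragraph{Cores.}
We use the following standard facts, for which see \cite{HT}. Every
endomorphism of a core is an automorphism. The core $X$ of a graph $Z$ can be
taken to be an induced subgraph of $Z$, and there is then a \emph{retraction},
that is, a homomorphism $Z\to X$ that fixes each vertex of $X$. Homomorphically
equivalent graphs have isomorphic cores.

\paragraph{Standing notation.}
Throughout, $Z$ is a Cayley graph for a finite abelian group $\Gamma$. Its core
$X$ is induced on a set $T\subseteq\Gamma$ of size $n$, and $\rho:\Gamma\to T$
is a retraction. A \emph{fibre} is a set $\rho^{-1}(w)$ with $w\in T$.

For each $z\in\Gamma$ the map
\[
\sigma_z:T\to T,\qquad \sigma_z(t)=\rho(z+t),
\]
is an endomorphism of $X$, and hence an automorphism. As $\sigma_{t-s}(s)=t$,
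the group $\aut(X)$ is transitive.

\paragraph{Orbitals.}
An \emph{orbital} is an orbit of $\aut(X)$ on $T\times T$. We write $\Omega$ for
the set of orbitals and $[s,t]$ for the orbital containing $(s,t)$. An
\emph{orbital graph} of $X$ is a graph on $T$ whose arcs form a union of
orbitals. For $P\subseteq\Omega$ we put $P(s)=\{t:[s,t]\in P\}$, and we let
$A_P$ be the $01$-matrix whose $(s,t)$-entry is $1$ when $[s,t]\in P$. A single
orbital $O$ is identified with $\{O\}$. By transitivity, $O(s)$ is never empty.

We will recognise regular groups of automorphisms as follows.

\begin{lemma}\label{lem:recognise}
Let $\kappa$ be a bijection from $T$ to an abelian group $H$. If $[s,t]$ depends
only on $\kappa(t)-\kappa(s)$, then $\aut(X)$ has a regular subgroup isomorphic
to $H$.
\end{lemma}
\begin{proof}
Each permutation $t\mapsto\kappa^{-1}(\kappa(t)+h)$ with $h\in H$ preserves
every orbital, so it preserves the edges of $X$.
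\end{proof}

\paragraph{Tilings.}
Let $B$ be a fibre. Since each $\sigma_z$ is a bijection, every $z\in\Gamma$ can
be written in exactly one way as $b-t$ with $b\in B$ and $t\in T$. In particular
every fibre has
\[
k=|\Gamma|/n
\]
elements. We call $k$ the \emph{index} of the core. The next lemma is the
dilation theorem of \cite{T}; we include its short proof.

\begin{lemma}\label{lem:dilate}
If $b$ and $b'$ are distinct elements of a fibre and $\gcd(r,k)=1$, then
$r(b-b')\notin T-T$.
\end{lemma}
\begin{proof}
Work in the group ring $\Z[\Gamma]$. Identify a multiset with the formal sum of
its elements, and write $B^{(r)}$ for the multiset $\{rb:b\in B\}$. We know that
$B\cdot T^{(-1)}=\Gamma$. If $\ell$ is a prime not dividing $k$, then
\[
B^{(\ell)}\cdot T^{(-1)}\equiv B^{\ell}\cdot T^{(-1)}
=k^{\ell-1}\Gamma\equiv\Gamma \pmod \ell .
\]
So all coefficients on the left are positive. Their sum is $kn=|\Gamma|$, and
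therefore $B^{(\ell)}\cdot T^{(-1)}=\Gamma$.

Adding a multiple of $|\Gamma|$, we may assume that $r>0$. Repeating the
argument for the prime factors of $r$ gives $B^{(r)}\cdot T^{(-1)}=\Gamma$. Thus
$rb-t=rb'-t'$ with $t,t'\in T$ forces $b=b'$.
\end{proof}

\section{First Observations}

\subsection{Labels}

The retraction allows us to attach orbitals of $X$ to certain elements of
$\Gamma$.

\begin{definition}
An element $d\in\Gamma$ is \emph{uniform} if the orbital $[\rho(z),\rho(z+d)]$
is the same for all $z\in\Gamma$. This orbital is then the \emph{label} of $d$,
written $\lambda(d)$. An element $u\in\Gamma$ is a \emph{fibre difference} if
$\rho(z)=\rho(z+u)$ for at least one $z\in\Gamma$.
\end{definition}

If $s,t\in T$, then $\rho(z)=\sigma_{z-s}(s)$ and
$\rho(z+t-s)=\sigma_{z-s}(t)$. Hence $t-s$ is uniform, and
\begin{equation}\label{eq:label}
\lambda(t-s)=[s,t].
\end{equation}
This is a form of the correspondence between orbital graphs of $X$ and Cayley
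graphs for $\Gamma$ found in \cite{MPRR}. Fibre differences force labels to
coincide.

\begin{lemma}\label{lem:collapse}
Let $u$ be a fibre difference.
\begin{enumerate}
\item If $d$ and $d-u$ are uniform, then $\lambda(d)=\lambda(d-u)$.
\item If $u$ is uniform, then $\lambda(u)$ is the diagonal orbital.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $z$ with $\rho(z)=\rho(z+u)$. Then
\[
\lambda(d)=[\rho(z),\rho(z+d)]=[\rho(z+u),\rho(z+d)]=\lambda(d-u).
\]
The second part is immediate.
\end{proof}

\subsection{Cubelike graphs with large cores}

Lemma~\ref{lem:collapse} already weakens the requirement that the fibres be
cosets.

\begin{lemma}\label{lem:quotient}
Suppose that $\Gamma$ has a subgroup $U$ of order $k$ consisting of fibre
differences. Then $X$ is a Cayley graph for $\Gamma/U$.
\end{lemma}
\begin{proof}
Let $\kappa:T\to\Gamma/U$ be the restriction of the quotient map. If
$\kappa(s)=\kappa(t)$, then $[s,t]$ is diagonal by \eqref{eq:label} and
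Lemma~\ref{lem:collapse}, so $s=t$. Thus $\kappa$ is injective, and it is
bijective because $|\Gamma/U|=n$. Elements of $T-T$ that are congruent modulo
$U$ have the same label, again by Lemma~\ref{lem:collapse}. Now apply
Lemma~\ref{lem:recognise}.
\end{proof}

\begin{corollary}\label{cor:512}
If the core of a cubelike graph has index at most $4$, then it is cubelike.
Consequently, a cubelike graph with a non-cubelike core has at least $512$
vertices.
\end{corollary}
\begin{proof}
The index is a power of $2$. If $k\le2$ and $B$ is a fibre, then $B+B$ is a
subgroup of order $k$. If $k=4$ and $b_0,b_1,b_2$ are distinct elements of a
fibre, then $\{0,\,b_0+b_1,\,b_0+b_2,\,b_1+b_2\}$ is a subgroup of order $4$. In
both cases Lemma~\ref{lem:quotient} applies.

It is proved in \cite{MPRR} that a core of a cubelike graph is cubelike if it
has at most $32$ vertices. So a non-cubelike core has at least $64$ vertices and
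index at least $8$.
\end{proof}

\subsection{Subgroups are not enough}\label{subsec:example}

Let $Z=\cay(\Z_{16},S)$, where $S$ consists of $4$, $12$ and the odd residues.
The set $\{0,1,4,5\}$ is a clique. Number the binary digits from position $0$.
The lowest digit in which two adjacent vertices differ is in position $0$ or
$2$, so recording these two digits gives a $4$-coloring. Hence the core of $Z$
is $K_4$.

The only subgroup of order $4$ is $\{0,4,8,12\}$. It contains the edge $\{0,4\}$
and the non-edge $\{0,8\}$. So it does not induce a copy of the core, and its
cosets are not the fibres of a homomorphism. What does work in this example is
to delete the digits in positions $1$ and $3$, and this is the idea that we
generalise in Section~\ref{sec:digits}.

\section{The Multiplier Theorem}\label{sec:mult}

Schur proved that multiplication by an integer coprime to the order of an
abelian group permutes the basic sets of every Schur ring over that group. We do
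not yet know that $X$ is a Cayley graph, so there is no Schur ring to which his
theorem applies. Nevertheless, the translations of $\Gamma$ are enough to carry
out a similar argument. Put
\[
D=\{r(t-s): s,t\in T,\ \gcd(r,n)=1\}.
\]

\begin{theorem}\label{thm:mult}
Every element of $D$ is uniform, and no nonzero element of $D$ has the diagonal
orbital as its label. For each integer $r$ coprime to $n$ there is a permutation
$\pi_r$ of $\Omega$ such that
\[
\lambda(rd)=\pi_r(\lambda(d))\qquad\text{for all } d\in D.
\]
\end{theorem}
\begin{proof}
Call a map $f:T\to\Gamma$ a \emph{frame} with permutation $\pi$ of $\Omega$ if,
for every $z\in\Gamma$, the map $t\mapsto\rho(z+f(t))$ is a bijection of $T$ and
\[
[\rho(z+f(s)),\rho(z+f(t))]=\pi[s,t]\qquad\text{for all } s,t\in T.
\]
The inclusion of $T$ in $\Gamma$ is a frame with the identity permutation. Let
$f$ be any frame, with permutation $\pi$, and let $\ell$ be a prime not dividing
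$n$. We will show that $\ell f$ is a frame.

For $d\in\Gamma$, let $\tau_d$ be the operator on functions $g:\Gamma\to\Z$
given by $(\tau_dg)(z)=g(z+d)$. Fix $s\in T$ and $P\subseteq\Omega$, and put
\[
E=\sum_{t\in P(s)}\tau_{f(t)-f(s)}.
\]
For every $z$, the bijection $t\mapsto\rho(z-f(s)+f(t))$ takes $s$ to $\rho(z)$
and takes $P(s)$ onto $(\pi P)(\rho(z))$. Therefore
\[
E(h\circ\rho)=(A_{\pi P}\,h)\circ\rho\qquad\text{for every } h:T\to\Z .
\]
The operators $\tau_d$ commute, so
$E^\ell\equiv\sum_{t\in P(s)}\tau_{\ell f(t)-\ell f(s)}$ modulo $\ell$. Apply
$E^\ell$ to $h\circ\rho$, where $h$ is the indicator function of a vertex $w$.
This gives
\begin{equation}\label{eq:frob}
\bigl|\{t\in P(s):\rho(z+\ell f(t)-\ell f(s))=w\}\bigr|
\equiv (A_{\pi P}^{\ell})_{\rho(z),w}\pmod\ell .
\end{equation}

First take $P=\Omega$. Then $A_{\pi P}$ is the all-ones matrix, and the right
side of \eqref{eq:frob} is $n^{\ell-1}\equiv1$. So every $w$ is attained, and
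$t\mapsto\rho(z+\ell f(t)-\ell f(s))$ is a bijection of $T$ for every $z$.

Now take $P$ to be a single orbital $O$. The left side of \eqref{eq:frob} is
then $0$ or $1$. The entries of a power of an orbital matrix are constant on
orbitals. For $Q\in\Omega$, let $\Sigma(Q)$ be the set of orbitals on which the
entries of $A_Q^\ell$ are not divisible by $\ell$. By \eqref{eq:frob}, our
bijection takes $O(s)$ onto
\[
\{w:[\rho(z),w]\in\Sigma(\pi O)\}.
\]
The sets $O(s)$ are nonempty and partition $T$, and every orbital has the form
$[\rho(z),w]$ for some $w$. So the sets $\Sigma(Q)$ are nonempty and partition
$\Omega$. There are $|\Omega|$ of them, so $\Sigma(Q)=\{F_\ell(Q)\}$ for a
permutation $F_\ell$ of $\Omega$. This permutation does not depend on $f$, $s$
or $z$. Replacing $z$ by $z+\ell f(s)$, we see that $\ell f$ is a frame with
permutation $F_\ell\pi$.

Let $r$ be coprime to $n$. As $n$ divides $|\Gamma|$, we may add a multiple of
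$|\Gamma|$ and assume that $r=\ell_1\cdots\ell_c$ is a product of primes not
dividing $n$. Put $\pi_r=F_{\ell_1}\cdots F_{\ell_c}$. We have shown that if $f$
is a frame with permutation $\pi$, then $rf$ is a frame with permutation
$\pi_r\pi$. In particular, each $d\in D$ has the form $f(t)-f(s)$ for some frame
$f$. Hence $d$ is uniform, and its label is diagonal only if $s=t$. Finally,
$\lambda(rd)=\pi_r\pi[s,t]=\pi_r(\lambda(d))$.
\end{proof}

The first application removes the primes that do not divide the order of the
core.

\begin{corollary}\label{cor:hall}
Let $\Gamma_1$ be the product of the Sylow subgroups of $\Gamma$ for the primes
dividing $n$. Then $X$ is the core of a Cayley graph for $\Gamma_1$.
\end{corollary}
\begin{proof}
Choose $r$ congruent to $1$ modulo $|\Gamma_1|$ and to $0$ modulo
$|\Gamma|/|\Gamma_1|$. Then $r$ is coprime to $n$, and multiplication by $r$ is
the projection onto $\Gamma_1$. Since $r^2d=rd$ for all $d$ and every orbital is
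a label, we have $\pi_r^2=\pi_r$. So $\pi_r$ is the identity.

Let $S_1$ be the set of uniform elements of $\Gamma_1$ whose labels consist of
adjacent pairs. Then $S_1=-S_1$ and $0\notin S_1$. The restriction of $\rho$ is
a homomorphism $\cay(\Gamma_1,S_1)\to X$. As $\lambda(rt-rs)=[s,t]$, the map
$t\mapsto rt$ is a homomorphism in the other direction.
\end{proof}

If $\gcd(n,k)=1$, then $|\Gamma_1|=n$, and so $X$ is a Cayley graph for
$\Gamma_1$. This proves the first case of Theorem~\ref{thm:main}.

\section{Deleting Digits}\label{sec:digits}

We turn to the second case of Theorem~\ref{thm:main}. By
Corollary~\ref{cor:hall} we may replace $Z$ by a Cayley graph for $\Gamma_1$,
choosing $T$ and $\rho$ afresh. Every prime dividing the new index divides the
original value of $\gcd(n,k)$. So for the rest of this section we assume that
\[
\Gamma=\Z_{p^a}\times M,\qquad p\nmid|M|,\qquad n=p^e|M|,\qquad k=p^{a-e},
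\]
where $1\le e<a$. Our goal is a bijection $T\to\Z_{p^e}\times M$ satisfying the
hypothesis of Lemma~\ref{lem:recognise}.

For $x\in\Z_{p^a}$, let $v(x)$ be the largest $i\le a$ with $p^i\mid x$. If
$x\ne y$, then $v(x-y)$ is the lowest position in which the base-$p$ digits of
$x$ and $y$ differ. A \emph{unit} is an integer coprime to $n$, or equivalently
to $|\Gamma|$. By the Chinese remainder theorem, we may prescribe the residues
of a unit modulo $p^a$ and modulo $|M|$ independently.

\subsection{Trees}

Let $L\subseteq\{0,\dots,a-1\}$, and suppose that $Y\subseteq\Z_{p^a}$ satisfies
$v(x-y)\in L$ for all distinct $x,y\in Y$. A class modulo $p^i$ that meets $Y$
contains at most $p$ classes modulo $p^{i+1}$ that meet $Y$, and it contains
just one if $i\notin L$. Hence $|Y|\le p^{|L|}$. When equality holds we call $Y$
an \emph{$L$-tree}. In that case each such class modulo $p^i$ has exactly $p$
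extensions meeting $Y$ if $i\in L$, and exactly one otherwise.

For $m\in M$, define the \emph{slice} $T_m=\{x:(x,m)\in T\}$.

\begin{lemma}\label{lem:trees}
There is a partition $\{0,\dots,a-1\}=I\cup J$ with $|I|=e$ such that every
slice is an $I$-tree, and every fibre projects injectively onto a $J$-tree in
$\Z_{p^a}$.
\end{lemma}
\begin{proof}
Let $(y,\mu)$ be a nonzero fibre difference, and let $x\in\Z_{p^a}$ satisfy
$v(x)=v(y)$. There is an integer $r$, coprime to $p$ and divisible by $|M|$,
with $ry=x$. Lemma~\ref{lem:dilate} shows that $(x,0)=r(y,\mu)\notin T-T$. In
particular $y\ne0$, so fibres project injectively.

Let $J$ be the set of values $v(y)$ for nonzero fibre differences $(y,\mu)$. Let
$I$ be the set of values $v(x)$ for nonzero elements $(x,0)$ of $T-T$. We have
just seen that $I$ and $J$ are disjoint subsets of $\{0,\dots,a-1\}$. Fibres
have $p^{a-e}$ elements, so $|J|\ge a-e$. The average size of a slice is $p^e$,
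so $|I|\ge e$. Thus equality holds in both bounds. Each slice now has at most
$p^e$ elements, and so it has exactly $p^e$.
\end{proof}

For $x\in\{0,\dots,p^a-1\}$, let $\delta(x)\in\Z_{p^e}$ be the number left when
the base-$p$ digits of $x$ in the positions of $J$ are deleted. Two elements of
a slice first differ in a position of $I$. Therefore
\begin{equation}\label{eq:kappa}
\kappa:T\to\Z_{p^e}\times M,\qquad \kappa(x,m)=(\delta(x),m),
\end{equation}
is injective, and hence bijective.

We also need to compare different slices.

\begin{lemma}\label{lem:compare}
Let $0\le h\le a$. Two $I$-trees $Y$ and $Y'$ have the same image modulo $p^h$
if and only if there are no $x\in Y$ and $x'\in Y'$ with $v(x-x')\in J$ and
$v(x-x')<h$.
\end{lemma}
\begin{proof}
Suppose that the images agree and that $v(x-x')<h$. Choose $x''\in Y$ congruent
to $x'$ modulo $p^h$. Then $v(x-x')=v(x-x'')\in I$.

Conversely, suppose that there is no such pair, and that the images agree modulo
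$p^i$ for some $i<h$. If $i\in I$, then both trees meet all $p$ extensions of
each class in this image. If $i\in J$, then each tree meets one extension of
each class, and these extensions coincide because no pair has $v(x-x')=i$. In
either case the images agree modulo $p^{i+1}$, and the result follows by
induction.
\end{proof}

\subsection{Invariance of labels}\label{subsec:invariance}

Let $K$ be the set of all unit multiples of fibre differences. Both $D$ and $K$
are closed under multiplication by units. So whether $(x,m)$ belongs to either
set depends on $x$ only through $v(x)$. We say that two elements of $D$ are
\emph{linked} if their difference lies in $K$.

\begin{lemma}\label{lem:linked}
Linked elements of $D$ have the same label, and $D\cap K=\{0\}$.
\end{lemma}
\begin{proof}
Suppose that $d-d'=ru$, where $r$ is a unit and $u$ is a fibre difference. Let
$r^{-1}$ be an inverse of $r$ modulo $|\Gamma|$. Then $r^{-1}d$ and $r^{-1}d'$
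lie in $D$ and differ by $u$, so they have the same label by
Lemma~\ref{lem:collapse}. Applying $\pi_r$ gives $\lambda(d)=\lambda(d')$.

In particular, an element of $D\cap K$ has the same label as $0$. By
Theorem~\ref{thm:mult} it equals $0$.
\end{proof}

For $j\in J$, put
\[
K_j=\{\mu\in M:(p^j,\mu)\in K\},
\]
and let $W_j$ be the subgroup of $M$ generated by $K_j$. The set $K_j$ is
nonempty and closed under negation. The following lemma guarantees that the
chains of links used below stay inside $D$.

\begin{lemma}\label{lem:shift}
Let $j\in J$ and $\mu\in W_j$.
\begin{enumerate}
\item For every $m\in M$, the slices $T_m$ and $T_{m+\mu}$ have the same image
modulo $p^{j+1}$.
\item If $(x,m)\in D$, then $(x',m+\mu)\in D$ for some
$x'\equiv x\pmod{p^{j+1}}$.
\item If $(x,m)\in D$ and $v(x)\le j$, then $(y,m+\mu)\in D$ whenever
$v(y)=v(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $W_j\le W_i$ whenever $i\in J$ and $i<j$. Each element of
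$K_j$ is a unit multiple of some $\mu_1-\mu_2$, where $(y_1,\mu_1)$ and
$(y_2,\mu_2)$ lie in one fibre and $v(y_1-y_2)=j$. This fibre projects onto a
$J$-tree, so it contains an element $(y_3,\mu_3)$ with $v(y_3-y_1)=i$. Then
$v(y_3-y_2)=i$ too. Hence $\mu_1-\mu_3$ and $\mu_2-\mu_3$ lie in $K_i$, and so
$\mu_1-\mu_2\in W_i$.

We prove (1) by induction on $j$. It suffices to treat $\mu\in K_j$. Let
$x\in T_m$ and $x'\in T_{m+\mu}$. If $i\in J$ and $i<j$, then $\mu\in W_i$, so
the two slices have the same image modulo $p^{i+1}$ by induction. Thus
$v(x'-x)\ne i$ by Lemma~\ref{lem:compare}. Also $v(x'-x)\ne j$, since otherwise
$(p^j,\mu)$ would be a nonzero element of $D\cap K$. Now (1) follows from
Lemma~\ref{lem:compare}.

For (2), write $(x,m)=r(t-s)$, where $r$ is a unit and $s,t\in T$. Say
$t=(x_1,m_1)$. By (1) there is an element $t'=(x_1',m_1+r^{-1}\mu)$ of $T$ with
$x_1'\equiv x_1\pmod{p^{j+1}}$. Then $r(t'-s)$ is as required. If $v(x)\le j$,
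then $v(x')=v(x)$, which gives (3).
\end{proof}

The next two lemmas explain why the digits in $J$ can be deleted. The first
concerns a difference whose lowest nonzero digit lies below a position of $J$.

\begin{lemma}\label{lem:below}
Let $j\in J$, and let $(x,m)\in D$ with $v(x)<j$. If $x'\equiv x\pmod{p^j}$,
then $(x',m)\in D$ and $\lambda(x',m)=\lambda(x,m)$.
\end{lemma}
\begin{proof}
Choose $\mu\in K_j$ and put $u=(p^j,\mu)$. By Lemma~\ref{lem:shift}(3), the
whole coset $(x,m)+\langle u\rangle$ lies in $D$. Elements of this coset that
differ by $u$ are linked, so the label is constant on the coset. Finally,
$|M|u=(|M|p^j,0)$ generates $p^j\Z_{p^a}\times\{0\}$, so the coset contains
$(x',m)$.
\end{proof}

The second concerns a difference whose lowest nonzero digit is itself in a
position of $J$. The prime $2$ needs a separate argument.

\begin{lemma}\label{lem:at}
Let $j\in J$, and suppose that $(p^j,m)\in D$. Then all elements $(x,m)\in D$
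with $v(x)\ge j$ have the same label.
\end{lemma}
\begin{proof}
We may assume that $j$ is the least element of $J$ with $(p^j,m)\in D$, because
a smaller $j$ gives a stronger conclusion. Put
\[
V=\{x\in\Z_{p^a}:v(x)=j\},\qquad R=m+W_j.
\]
By Lemma~\ref{lem:shift}(3) we have $V\times R\subseteq D$. Two elements
$(x,m')$ and $(y,m'')$ of $D$ are linked whenever $v(x-y)=j$ and
$m'-m''\in K_j$. In particular, if $(x,m)\in D$ and $v(x)>j$, then $(x,m)$ is
linked to $(p^j,m+\mu)\in V\times R$ for any $\mu\in K_j$. So it suffices to
prove that the label is constant on $V\times R$.

\medskip\noindent\emph{Suppose that $p$ is odd.} Let $x,y\in V$ and $m'\in R$.
If $x\equiv y\pmod{p^{j+1}}$, then for any $\mu\in K_j$ both $(x,m')$ and
$(y,m')$ are linked to $(-x,m'+\mu)$.

Suppose instead that $v(x-y)=j$. A fibre projects onto a $J$-tree and $p\ge3$,
so it contains three elements whose first coordinates are congruent modulo $p^j$
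and pairwise incongruent modulo $p^{j+1}$. The differences of their second
coordinates give $\mu_1,\mu_2,\mu_3\in K_j$ with $\mu_1+\mu_2+\mu_3=0$.
Consecutive terms of the sequence
\[
(x,m'),\quad (y,m'+\mu_1),\quad (x,m'+\mu_1+\mu_2),\quad (y,m')
\]
are linked.

In both cases $\lambda(x,m')=\lambda(y,m')$, so on $V\times R$ the label depends
only on the second coordinate. Since $(x,m')$ is linked to $(-x,m'+\mu)$ for
every $\mu\in K_j$, and $K_j$ generates $W_j$, the label is constant.

\medskip\noindent\emph{Suppose that $p=2$.} Then $|M|$ is odd. By the minimality
of $j$ and Lemma~\ref{lem:compare}, the slices $T_0,T_m,T_{2m},\dots$ all have
the same image modulo $2^j$. Fix a class in this image. Each of these slices
meets exactly one of its two extensions modulo $2^{j+1}$. The slices repeat with
period equal to the order of $m$, which is odd, so two consecutive slices meet
the same extension. Hence $D$ contains an element $(x_0,m)$ with $v(x_0)>j$. By
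Lemma~\ref{lem:shift}(2), for each $m'\in R$ there is an element
\[
d(m')=(x',m')\in D\qquad\text{with } v(x')>j.
\]

The element $d(m')$ is linked to $(y,m'+\mu)$ for every $y\in V$ and every
$\mu\in K_j$. This has two consequences. First, the label of
$(y,m'')\in V\times R$ depends only on $m''$, as we see by taking $m'=m''-\mu$.
Second, the labels at $m'+\mu$ and at $m'-\mu$ agree. So the label on
$V\times R$ is unchanged when $2\mu$ is added to the second coordinate. As $\mu$
has odd order, it is also unchanged when $\mu$ is added. This holds for all
$\mu\in K_j$, and so the label is constant.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to check that the bijection \eqref{eq:kappa} satisfies the hypothesis
of Lemma~\ref{lem:recognise}. Suppose that $s,t,s',t'\in T$ and
$\kappa(t)-\kappa(s)=\kappa(t')-\kappa(s')$. Then
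\[
t-s=(x,m)\qquad\text{and}\qquad t'-s'=(x',m)
\]
for a common $m\in M$. By \eqref{eq:label}, we must show that
$\lambda(x,m)=\lambda(x',m)$. We may assume that $i=v(x)\le v(x')$. Let $j$ be
the least element of $J\cup\{a\}$ with $j\ge i$.

We claim that $x\equiv x'\pmod{p^j}$. The positions $i,\dots,j-1$ all belong to
$I$. For $w\in T$, let $\beta(w)$ be the number formed by the digits in these
positions of the first coordinate of $w$. The map $\delta$ moves this block of
digits, unchanged, to the positions $i',\dots,i'+j-i-1$, where $i'$ is the
number of elements of $I$ below $i$. The first coordinates of $s$ and $t$ have
the same digits below position $i$. Therefore
\[
x\equiv p^i\bigl(\beta(t)-\beta(s)\bigr)\pmod{p^j},
\]
while the first coordinate of $\kappa(t)-\kappa(s)$ is congruent to
$p^{i'}(\beta(t)-\beta(s))$ modulo $p^{i'+j-i}$. The same two statements hold
for $s'$, $t'$ and $x'$. Since $i'+j-i\le e$, our assumption gives
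\[
\beta(t)-\beta(s)\equiv\beta(t')-\beta(s')\pmod{p^{j-i}},
\]
and the claim follows.

If $j=a$, then $x=x'$ and we are done. If $i<j<a$, the labels agree by
Lemma~\ref{lem:below}. If $i=j<a$, then $(p^j,m)\in D$ and $v(x')\ge j$, so the
labels agree by Lemma~\ref{lem:at}. Thus $\aut(X)$ has a regular subgroup
isomorphic to $\Z_{p^e}\times M$, which is isomorphic to the subgroup of order
$n$ in $\Gamma$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} answers Question~\ref{qn:LLT} for circulants of most
orders, but it falls short of an answer for all circulants. For cubelike graphs
we have obtained only the improved bound of Corollary~\ref{cor:512}. We expect
the arithmetic hypothesis to be unnecessary in the cyclic case.

\begin{conj}\label{conj:circ}
The core of a circulant is a circulant.
\end{conj}

Theorem~\ref{thm:mult} and Corollary~\ref{cor:hall} hold for every finite
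abelian group, and so does the proof of Lemma~\ref{lem:linked} once the
reduction to $\Gamma_1$ has been made. The hypothesis on $\gcd(n,k)$ enters
through Lemma~\ref{lem:trees}, where we dilate a fibre into a single Sylow
subgroup. If $n$ and $k$ have two or more common prime factors, the core and a
fibre still tile the group, but the tiling can be much more complicated. For
example, Szab\'o \cite{S} constructed tilings of cyclic groups in which both
factors contain $0$ and neither lies in a proper subgroup.

Coven and Meyerowitz \cite{CM} analysed the tiles of the integers whose size has
at most two prime factors, and this is the natural next case of
Conjecture~\ref{conj:circ}. A full proof need not standardise every tiling,
because Lemma~\ref{lem:linked} turns each additional fibre difference into
possible coincidences among labels. In the extreme case all off-diagonal labels
coincide and the core is complete. It is then a circulant, whatever the tiling
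may be.

\end{document}
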